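\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\X}{\mathcal X}
\newcommand{\Xb}{\overline{\mathcal X}}
\newcommand{\OO}{\mathcal O}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\RGh}{\mathrm R\hat\Gamma}
\newcommand{\mydet}{\mathrm{det}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
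\DeclareMathOperator{\ev}{ev}

\begin{document}
\title[Zeta values at $s=0$ and algebraic cohomology]{Zeta values at $s=0$ of regular arithmetic schemes with algebraic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a regular scheme, proper and flat over $\Z$, such that the rational cohomology of $\X(\C)$ is spanned by algebraic cycles. We make no assumption on its closed fibres or on its Chow groups. We prove that the \'etale motivic cohomology entering Morin's construction of Weil-\'etale cohomology is finitely generated up to a uniquely divisible summand. This suffices to construct the Weil-\'etale complex of $\X$ and to prove Lichtenbaum's formula for the vanishing order of $\zeta(\X,s)$ at $s=0$. We show that his formula for the leading coefficient depends only on the Galois action on cycle classes, and we deduce it when this action is abelian and in some non-abelian cases. In dimension at most three the divisible summand vanishes.
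\end{abstract}

\maketitle

\section{Introduction}

Lichtenbaum \cite{Li} proposed that the analytic class number formula is the one-dimensional case of an Euler characteristic formula valid for every arithmetic scheme $\X$. We recall his prediction in the form given in \cite{Mo}.

\begin{conj}[Lichtenbaum]\label{conj}
There are abelian groups $H^i_{W,c}(\X,\Z)$, real vector spaces $H^i_{W,c}(\X,\tilde\R)$ and a class $\theta$ of degree one with the following properties.
\begin{enumerate}
\item The group $\bigoplus_iH^i_{W,c}(\X,\Z)$ is finitely generated.
\item One has $H^i_{W,c}(\X,\Z)\otimes\R\simeq H^i_{W,c}(\X,\tilde\R)$.
\item The complex $(H^*_{W,c}(\X,\tilde\R),\cup\theta)$ is exact.
\item One has $\ord_{s=0}\zeta(\X,s)=\sum_i(-1)^i\, i\,\rank H^i_{W,c}(\X,\Z)$.
\item If $\lambda$ is the trivialization over $\R$ given by \emph{(2)} and \emph{(3)}, then $\lambda(\zeta^*(\X,0)^{-1})$ generates $\bigotimes_i\mydet_\Z H^i_{W,c}(\X,\Z)^{(-1)^i}$.
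\end{enumerate}
\end{conj}

Let $\X$ be regular, connected, proper and flat over $\Z$, of dimension $d$. The spaces $H^i_{W,c}(\X,\tilde\R)$ were defined by Flach and Morin \cite{FM12}. Morin \cite{Mo} defined a complex $\RG_{W,c}(\X,\Z)$ under the hypothesis $\mathbf L(\X_{et},d)$ that $H^i(\X_{et},\Z(d))$ is finitely generated for $i\le 2d$. He obtained (2) from a form $\mathbf B(\X,d)$ of Beilinson's conjecture, and for smooth $\X$ he compared (5) with the Tamagawa number conjecture. In dimension $d>1$ his flat examples are smooth over the integers of an abelian field, have a cellular generic fibre, and have all their closed fibres in a class for which finite generation is known.

The condition on the closed fibres is a real obstacle. Let $Y\subset\mathbb P^n_{\Fp}$ be any smooth proper subvariety of positive codimension. The blow-up of $\mathbb P^n_\Z$ along $Y$ is a regular model of $\mathbb P^n_\Q$, and its rational motivic cohomology in weight $d$ contains $H^*(Y,\Q(\dim Y+1))$. Thus $\mathbf L(\X_{et},d)$, even for models of projective space, involves open cases of Parshin's conjecture. We show that Conjecture \ref{conj} can be treated without solving them.

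We say that $\X$ has \emph{algebraic cohomology} if $H^*(\X(\C),\Q)$ is spanned by classes of algebraic cycles. Let $A_j$ be the $\Q$-vector space of cycles of codimension $j$ on $\X_{\Qb}$ modulo homological equivalence. It is a representation of $G_\Q$ with finite image.

\begin{thm}\label{thm1}
Let $\X$ be regular, connected, proper and flat over $\Z$, of dimension $d$, with algebraic cohomology.
\begin{itemize}
\item For $i\le 2d$, the group $H^i(\X_{et},\Z(d))$ is the direct sum of a finitely generated group and a $\Q$-vector space.
\item Morin's construction, applied to the finitely generated quotients, gives perfect complexes $\RG_W(\Xb,\Z)$ and $\RG_{W,c}(\X,\Z)$. They are those of \cite{Mo} whenever $\mathbf L(\X_{et},d)$ holds. For every prime $l$ one has $H^i_W(\Xb,\Z)\otimes\Z_l\simeq H^i(\Xb_{et},\Z_l)$.
\item Statements \emph{(1)--(4)} of Conjecture \ref{conj} hold for $\X$.
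\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Let $\X$ be as in Theorem \ref{thm1}. Statement \emph{(5)} is equivalent to the Tamagawa number conjecture for $\bigoplus_{j\ge1}A_j(-j)$. It holds if, for every $j\geq1$, each irreducible constituent of $A_j$ satisfies one of the following conditions:
\begin{itemize}
\item it is split by an abelian extension of $\Q$;
\item it is split by a totally real field, and $j$ is odd.
\end{itemize}
\end{thm}

\begin{thm}\label{thm3}
Let $\X$ be regular, connected, proper and flat over $\Z$, of dimension $d\le3$, with $H^i(\X_\Q,\OO)=0$ for $i>0$. Then $\X$ has algebraic cohomology, and both $\mathbf L(\X_{et},d)$ and $\mathbf B(\X,d)$ hold.
\end{thm}

Theorem \ref{thm3} uses Bloch's conjecture for surfaces with $p_g=0$, proved in the recent preprint \cite{OA}. The other two theorems do not. The totally real case of Theorem \ref{thm2} uses the formula \cite[Theorem 2.1]{Ch}, which rests on work of Wiles at odd primes and of Kurihara at $2$.

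These results fall well short of Conjecture \ref{conj}. They say nothing about curves of positive genus, they do not show that the divisible summands vanish when $d\ge4$, and they prove no new formula for an Artin $L$-value. Their content is that bad reduction and unknown Chow groups are no obstruction: for all schemes with algebraic cohomology, the conjecture is reduced to projective spaces over number rings (Corollary \ref{reduction}).

The proof of Theorem \ref{thm1} compares two bounds. Cycles give a surjection from motivic cohomology onto a lattice built from the $K$-groups of a number field. Geisser's duality \cite{Ge} shows that motivic cohomology with coefficients $\Q/\Z$ is no larger than this lattice requires. The kernel is then forced to be finite plus uniquely divisible. This last kind of argument goes back at least to Colliot-Th\'el\`ene and Raskind \cite{CTR}; see \cite{GKR} for a recent use over finite fields. The singular fibres are controlled by a theorem of Berthelot, Esnault and R\"ulling \cite{BER}. Our computation of determinants follows \cite[\S9]{FM12} and \cite[\S4.3]{Mo}. For other integers than $s=0$ we refer to \cite{FM18} and \cite{Be}.

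\medskip
\noindent{\bf Notations.} Until the end of Section \ref{sec-zeta}, $f:\X\to\Spec(\Z)$ is as in Theorem \ref{thm1}. We put $X=\X_\Q$, $\X_p=\X\otimes\Fp$ and $F=H^0(X,\OO)$. The map $\pi:\X\to\Spec(\OO_F)$ has geometrically connected fibres. Cycle classes can be represented over $\Qb$, so there is a finite Galois extension $L/\Q$, with group $G$, such that all the $A_j$ are spanned by cycles on $X_L$. The odd cohomology of $X_{\Qb}$ vanishes rationally, and
\[H^{2j}(X_{\Qb},\Q_l)=A_j\otimes\Q_l(-j).\]
By Hodge theory $H^i(X,\OO)=0$ for $i>0$. We fix a finite set $S_0$ of primes outside which $f$ is smooth and $L$ is unramified. Given a prime $l$, the letter $S$ denotes a finite set of primes containing $S_0\cup\{l\}$, and $U=\Spec(\Z[1/S])$.

We use homological indices:
\[H_i(\X)=H^{2d-i}(\X_{et},\Z(d)),\qquad H_i(\X,\Z/m)=H^{2d-i}(\X_{et},\Z/m(d)),\]
and similarly for $\Q/\Z$. Here $\Z(d)$ is Bloch's cycle complex. We write $\Xb_{et}$ for the Artin--Verdier topos and $\X_\infty=\X(\C)/G_\R$.

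For a complex $\mathcal K$ on $\Spec(\Z)_{et}$, let $\RG_c(\Z,\mathcal K)$ be the fibre of $\RG(\Z,\mathcal K)\to\RG(\R,\mathcal K)$, and let $\RGh_c(\Z,\mathcal K)$ be its variant with Tate cohomology at the real place \cite[II.2]{Mi}. For a sheaf the two have the same cohomology in degrees $\ge2$. We define them on $U$ by extension by zero, and on $\X$ by applying $Rf_*$. Then $\RG_c(\X,\Z/m)$ is also the fibre of $\RG(\Xb_{et},\Z/m)\to\RG(\X_\infty,\Z/m)$, see \cite[\S4]{FM12}.

Linear and Pontryagin duals are written $(-)^\vee$ and $(-)^D$. If a bounded complex $K$ of $\Z_l$-modules has finite cohomology, then $\mydet_{\Z_l}K\subset\Q_l$ is generated by $\prod_i|H^i(K)|^{(-1)^{i+1}}$.

\section{The closed fibres}

For primes $p$ and $l$, possibly equal, we set
\[K_{p,l}=\mathrm{Cone}\bigl(\RG(\Spec(\OO_F/p)_{et},\Z_l)\to\RG(\X_{p,et},\Z_l)\bigr),\qquad
E_p(s)=\frac{\zeta(\X_p,s)}{\zeta(\Spec(\OO_F/p),s)}.\]
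Let $H^i_{p,l}=H^i((\X_p\otimes\Fb)_{et},\Z_l)$. This is a finitely generated $\Z_l$-module with an action of the geometric Frobenius $\phi$, and it is zero for $i>2d-2$.

\begin{lem}\label{eigen}
Let $i>0$.
\begin{enumerate}
\item The map $1-\phi$ is bijective on $H^i_{p,l}\otimes\Q$ for all $p$ and $l$. The group $H^i_{p,p}$ is finite.
\item For fixed $p$ and almost all $l$, the map $1-\phi$ is bijective on $H^i_{p,l}$.
\item For almost all $p$ one has $H^i_{p,p}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 1.3]{BER}, if a scheme is regular, proper and flat over a discrete valuation ring of mixed characteristic with perfect residue field, and if $H^i(-,\OO)$ vanishes on its generic fibre, then $H^i(-,W\OO)\otimes\Q$ vanishes on its special fibre. We apply this to $\X\otimes W(\Fb)$. The Artin--Schreier--Witt sequences embed $H^i_{p,p}$ in $H^i(\X_p\otimes\Fb,W\OO)$. Hence $H^i_{p,p}$ is finite. For almost all $p$ we have $H^i(\X_p,\OO)=0$ for all $i>0$, and the same sequences give (3).

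Choose a proper hypercovering $Y_\bullet\to\X_p$ by smooth projective $\Fp$-schemes \cite{dJ}. For every $l$, including $l=p$, cohomological descent gives a $\phi$-equivariant spectral sequence
\[E_1^{a,b}=H^b((Y_a\otimes\Fb)_{et},\Z_l)\Longrightarrow H^{a+b}_{p,l}.\]
The row $b=0$ is $C^\bullet\otimes\Z_l$, where $C^a=\Z^{\pi_0(Y_a\otimes\Fb)}$ does not depend on $l$, and $\phi$ has finite order on each $C^a$. For $b>0$ the eigenvalues of $\phi$ on $E_1^{a,b}\otimes\Q$ have complex absolute value $p^{b/2}$. This is \cite{De} for $l\ne p$. For $l=p$ they are among the crystalline eigenvalues, and it follows from \cite{KM}. Consequently the part of $H^i_{p,l}\otimes\Q$ on which the eigenvalues of $\phi$ are roots of unity is $H^i(C^\bullet)\otimes\Q_l$. Taking $l=p$, we find that $H^i(C^\bullet)$ is finite for $i>0$. Taking $l$ arbitrary, we obtain (1).

For (2), only the finitely many terms with $a+b=i$ matter. For almost all $l$ the modules $E_1^{a,b}$ are torsion free \cite{Ga}. For $b>0$ the determinant of $1-\phi$ on them is a non-zero integer independent of $l\neq p$ \cite{De}. So, for almost all $l$, the map $1-\phi$ is bijective on these modules and on their $\phi$-stable subquotients. For almost all $l$ we also have $E_2^{i,0}=H^i(C^\bullet)\otimes\Z_l=0$.
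\end{proof}

\begin{prop}\label{fibres}
The value $e_p=E_p(0)$ is a non-zero rational number. For every $l$ the complex $K_{p,l}$ has finite cohomology, and
\[\mydet_{\Z_l}K_{p,l}=e_p^{-1}\Z_l.\]
For almost all $l$, the complexes $K_{p,l}$ with $p\in S_0\cup\{l\}$ are acyclic.
\end{prop}

\begin{proof}
As the fibres of $\pi$ are geometrically connected, $K_{p,l}$ is the fibre of $1-\phi$ acting on $\tau_{\ge1}\RG((\X_p\otimes\Fb)_{et},\Z_l)$. Lemma \ref{eigen} gives finiteness and the last assertion. It also shows that $\mydet_{\Z_l}K_{p,l}$ is generated by
\begin{equation}\label{alt}
\prod_{i\ge1}\det(1-\phi\mid H^i_{p,l}\otimes\Q)^{(-1)^i}.
\end{equation}
The function $E_p$ lies in $\Q(t)$, where $t=p^{-s}$. For $l\ne p$, Grothendieck's trace formula shows that $e_p$ is finite and non-zero and that (\ref{alt}) equals $e_p^{-1}$.

For $l=p$ the product (\ref{alt}) is $1$, so we must show that $e_p$ is a $p$-adic unit. By \cite{EK}, the zeta function of $\X_p$ is the product of $\prod_{i\ge0}\det(1-t\phi\mid H^i_{p,p}\otimes\Q)^{(-1)^{i+1}}$ and an element of $1+pt\Z_p\langle t\rangle$. The factor $i=0$ is the zeta function of $\OO_F/p$ and the other factors are $1$. Hence $E_p\in1+pt\Z_p\langle t\rangle$ and $e_p\in1+p\Z_p$.
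\end{proof}

\section{Weil-\'etale cohomology}

\subsection{Number fields}\label{sec-nf}
For $j\ge1$ we use the following theorems of Borel, Quillen, Soul\'e, Rost and Voevodsky. See \cite[VI.8]{We} and \cite[Theorem 5.1]{Mo}, and \cite{Bu} for the comparison of regulators.
\begin{itemize}
\item[(N1)] The group $H^1(\OO_L,\Z(j+1))=H^1(L,\Z(j+1))$ is finitely generated, and is the same for the Zariski and \'etale topologies. After $\otimes\R$, the Beilinson regulator identifies it with $(\bigoplus_{L\to\C}\R(j))^+$.
\item[(N2)] The group $H^a(\OO_L[1/S],\Q_l(j+1))$ vanishes for $a\ne1$. For $a=1$ the $l$-adic regulator identifies it with $H^1(L,\Z(j+1))\otimes\Q_l$.
\item[(N3)] For almost all $l$ and $S=S_0\cup\{l\}$, the group $H^a(\OO_L[1/S],\Z_l(j+1))$ vanishes for $a\ne1$ and is torsion free for $a=1$.
\end{itemize}
For a $\Q[G]$-module $A$ of finite dimension and $j\ge0$ we put
\[M_j(A)=\Hom_G\bigl(A,H^1(\OO_L,\Q(j+1))\bigr),\qquad B_j(A)=(A\otimes\Q(-j))^+,\]
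where $+$ denotes invariants under complex conjugation. These spaces do not change when $L$ is enlarged. For $j\ge1$, (N1) gives an isomorphism
\begin{equation}\label{borel}
M_j(A)\otimes\R\xrightarrow{\ \sim\ }B_j(A)^\vee\otimes\R.
\end{equation}
We abbreviate $M_j=M_j(A_j)$ and $B_j=B_j(A_j)$. Thus $B_j=H^{2j}(\X_\infty,\Q)$ and $M_0=\OO_F^\times\otimes\Q$. For $i\ge0$ we set $m_i=\dim M_j$ if $i=2j+1$, and $m_i=0$ if $i$ is even.

\subsection{A lattice quotient of motivic cohomology}
Choose a $G$-equivariant section $\gamma\mapsto\tilde\gamma$ of $CH^j(X_L)_\Q\to A_j$, and let $q:X_L\to\Spec(L)$ be the structure map. For $x\in H_{2j+1}(\X)$ we define
\[\ev_j(x)(\gamma)=q_*(x|_{X_L}\cup\tilde\gamma)\in H^1(L,\Q(j+1)).\]
For $j\ge1$ this is an element $\ev_j(x)$ of $M_j$. For $j=0$ the map $\ev_0$ is induced by the push-forward $\pi_*:H_1(\X)\to H_1(\Spec\OO_F)=\OO_F^\times$ of \cite[Corollary 7.2]{Ge}, so that again $\ev_0(x)\in M_0$.

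\begin{lem}\label{lattice}
The image $\Lambda_j$ of $\ev_j:H_{2j+1}(\X)\to M_j$ is a lattice of full rank. The Beilinson regulator and the $l$-adic regulator of $x|_X$ are those of $\ev_j(x)$, when $H^{2d-2-2j}(X_{\Qb})(d)$ is identified with $A_j^\vee(j+1)$ by Poincar\'e duality.
\end{lem}

\begin{proof}
Take a basis of $A_j$ whose elements $\gamma$ have integral lifts $\tilde\gamma$. Cup product and push-forward exist on the integral \'etale motivic cohomology of smooth proper $L$-varieties. So each $\ev_j(x)(\gamma)$ lies in the image of $H^1(L,\Z(j+1))$, and $\Lambda_j$ is finitely generated by (N1) if $j\geq1$. For $j=0$ we use the unit theorem instead.

Let $Z\subset X_L$ be an integral subvariety of dimension $j$, and let $\xi\in H^1(\OO_L,\Z(j+1))$. The closure $\mathcal Z$ of $Z$ in $\X\otimes\OO_L$ is flat over $\OO_L$ of relative dimension $j$, and finite over $\X$. Flat pull-back and finite push-forward of higher Chow groups give
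\[H^1(\OO_L,\Z(j+1))\to CH_0(\mathcal Z,2j+1)\to CH_0(\X,2j+1)\to H_{2j+1}(\X).\]
The image $x$ of $\xi$ restricts on $X_L$ to $\sum_{g\in G}g[Z]\cup g\xi$. By the projection formula,
\[\ev_j(x)(\gamma)=\sum_{g\in G}(gZ\cdot\gamma)\,g\xi.\]
The linear forms $\gamma\mapsto(Z\cdot\gamma)$ span $A_j^\vee$, by Poincar\'e duality and because the cohomology is algebraic. Therefore these elements span $M_j$.

The last assertion holds because both regulators commute with pull-back, push-forward and cup product with a cycle.
\end{proof}

By (\ref{borel}), the lemma also shows that $\ev_j$ does not depend on the chosen section.

\subsection{Finite generation modulo divisible groups}
Geisser's duality \cite[Theorem 7.8]{Ge} gives isomorphisms of finite groups
\begin{equation}\label{duality}
H_i(\X,\Z/m)\simeq\hat H^{i+1}_c(\X,\Z/m)^D
\end{equation}
for all $i$ and $m$. Let $\hat Q_l$ be the cone of $\pi^*:\RGh_c(\OO_F,\Z_l)\to\RGh_c(\X,\Z_l)$. Proper base change gives an exact triangle
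\begin{equation}\label{triangle}
\RGh_c(U,\tau_{\ge1}Rf_*\Z_l)\to\hat Q_l\to\bigoplus_{p\in S}K_{p,l}.
\end{equation}

\begin{prop}\label{torsioncoef}
For $i\ge0$, the group $H_i(\X,\Q/\Z)$ is the direct sum of $(\Q/\Z)^{m_i}$ and a finite group.
\end{prop}

\begin{proof}
By (\ref{duality}) it suffices to show that $\hat H_c^{i+1}(\X,\Z_l)$ is a finitely generated $\Z_l$-module of rank $m_i$ for every $l$, and is free for almost all $l$. We take $S=S_0\cup\{l\}$.

The sheaves $R^bf_*\Z_l$ are lisse on $U$, so the groups $\hat H^a_c(U,R^bf_*\Z_l)$ are finitely generated. For $b$ odd they are finite. For $b=2j\ge2$, Artin--Verdier duality \cite[II.3]{Mi} and (N2) show that they are finite unless $a=2$, and of rank $\dim M_j$ for $a=2$.

For almost all $l$, the group $H^*(X(\C),\Z)$ has no $l$-torsion and $l\nmid2|G|$. Then $R^bf_*\Z_l$ vanishes on $U$ for odd $b$, and $R^{2j}f_*\Z_l(j)$ corresponds to a projective $\Z_l[G]$-module. By duality and (N3), for almost all $l$ and $j\geq1$, the group $\hat H^a_c(U,R^{2j}f_*\Z_l)$ is therefore zero for $a\ne2$ and free for $a=2$.

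Now apply (\ref{triangle}) and Proposition \ref{fibres}. The cohomology of $\hat Q_l$ has rank $\dim M_j$ in degree $2j+2$ for $j\ge1$, and rank zero in the other degrees. It is free for almost all $l$.

It remains to add the contribution of $\OO_F$. Here $H_i(\Spec\OO_F)=H^{1-i}(\OO_{F,et},\mathbb G_m)$ is zero for $i\ge2$, is $\OO_F^\times$ for $i=1$, and is finite for $i=0,-1$. By (\ref{duality}), for $a\ge1$ the module $\hat H_c^a(\OO_F,\Z_l)$ has rank $m_1$ if $a=2$ and rank zero otherwise, and it is free for almost all $l$. The long exact sequence of $\pi^*$ gives the result.
\end{proof}

\begin{thm}\label{structure}
For $i\ge0$ one has $H_i(\X)\simeq\Z^{m_i}\oplus T_i\oplus V_i$, where $T_i$ is finite and $V_i$ is a $\Q$-vector space. If $i=2j+1$, then $T_i\oplus V_i$ is the kernel of $\ev_j$. The torsion subgroup of $H_{-1}(\X)$ is finite.
\end{thm}

\begin{proof}
Let $N_i$ be the kernel of $\ev_j$ if $i=2j+1$, and let $N_i=H_i(\X)$ if $i$ is even. By Lemma \ref{lattice} we have $H_i(\X)\simeq\Z^{m_i}\oplus N_i$. Consider the exact sequence
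\[0\to(\Q/\Z)^{m_i}\oplus(N_i\otimes\Q/\Z)\to H_i(\X,\Q/\Z)\to H_{i-1}(\X)_{tor}\to0.\]
The group on the left is divisible. By Proposition \ref{torsioncoef} its corank at each prime is at most $m_i$. Hence $N_i\otimes\Q/\Z=0$, and the group on the left is the maximal divisible subgroup of the middle term. It follows that $H_{i-1}(\X)_{tor}$ is finite for every $i\ge0$.

So $T_i=(N_i)_{tor}$ is finite. The quotient $N_i/T_i$ is torsion free and is killed by $-\otimes\Q/\Z$, hence it is a $\Q$-vector space. The extension splits because $T_i$ is finite.
\end{proof}

\subsection{The complexes $\RG_W$ and $\RG_{W,c}$}\label{sec-complex}
We follow \cite[\S\S2.2, 2.3, 3.2]{Mo}, replacing $H_i(\X)$ by its finitely generated quotient $\overline H_i=H_i(\X)/V_i$.

As $\X$ is normal, $\hat H^a_c(\X,\Q)=0$ for $a\ge1$. For $i\ge0$, Theorem \ref{structure} gives $\varprojlim_mH_i(\X,\Z/m)=\overline H_i\otimes\hat\Z$. With (\ref{duality}) we obtain
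\begin{equation}\label{Zduality}
\hat H^{i+2}_c(\X,\Z)\simeq\hat H_c^{i+1}(\X,\Q/\Z)\simeq\Hom(\overline H_i,\Q/\Z)\qquad(i\ge0).
\end{equation}
Put $D=\bigoplus_{j\ge0}M_j^\vee[-2j-3]$, and note that $M_j^\vee=\Hom(\overline H_{2j+1},\Q)$. The functor $\Ext^1(\Q,-)$ vanishes on the groups (\ref{Zduality}). So there is a unique morphism $D\to\RGh_c(\X,\Z)$ in the derived category which on cohomology is induced by $\Q\to\Q/\Z$. By \cite[Lemma 2.7]{Mo} there is a map $\RGh_c(\X,\Z)\to\RG(\Xb_{et},\Z)$ which has finite kernel and cokernel in each degree and is bijective in large degrees. The composite
\[\alpha:D\to\RG(\Xb_{et},\Z)\]
is independent of the choice of that map, as in \cite[Proposition 2.8]{Mo}. We define $\RG_W(\Xb,\Z)$ as the cone of $\alpha$.

For $a\ge1$ the cokernel of $H^a(\alpha)$ is finite, and its kernel is a full lattice in $H^a(D)$. Moreover $H^a(\Xb_{et},\Z)$ is $\Z$ for $a=0$ and is zero for $a$ large. Hence $\RG_W(\Xb,\Z)$ is perfect. Its rational cohomology is $\Q$ in degree $0$, is $M_j^\vee$ in degree $2j+2$, and is zero otherwise. Since $D\otimes^L\Z/m=0$, we have
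\begin{equation}\label{ladic}
\RG_W(\Xb,\Z)\otimes\Z_l\simeq\RG(\Xb_{et},\Z_l).
\end{equation}
By the definition of $\alpha$, the resulting isomorphism $H^{2j+2}(\Xb_{et},\Q_l)\simeq M_j^\vee\otimes\Q_l$ is, up to sign, the one given by (\ref{duality}).

The proof of \cite[Proposition 3.1]{Mo} shows that restriction to $\X_\infty$ kills $\alpha$ and factors uniquely through a map $\RG_W(\Xb,\Z)\to\RG(\X_\infty,\Z)$. That proof uses only that $D$ is a bounded complex of $\Q$-vector spaces in degrees $\ge2$ and that the cone of $\alpha$ is perfect. We let $\RG_{W,c}(\X,\Z)$ be the fibre of this map. It is perfect, and
\begin{equation}\label{ladicc}
\RG_{W,c}(\X,\Z)\otimes\Z_l\simeq\RG_c(\X,\Z_l).
\end{equation}
For $a>0$ the map $H^a(\Xb_{et},\Q_l)\to H^a(\X_\infty,\Q_l)$ is zero, because its image lies in $H^a(X_{\Qb},\Q_l)^{G_\Q}=0$. So the non-zero rational cohomology groups are among
\begin{equation}\label{rational}
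H^{2j+1}_{W,c}(\X,\Z)_\Q=B_j',\qquad H^{2j+2}_{W,c}(\X,\Z)_\Q=M_j^\vee\qquad(j\ge0),
\end{equation}
where $B_0'=B_0/\Q$ and $B'_j=B_j$ for $j\ge1$.

If $\mathbf L(\X_{et},d)$ holds, then all the $V_i$ vanish, and $D$ and $\alpha$ are those of \cite{Mo}. This proves the first two assertions of Theorem \ref{thm1}, and statement (1).

\section{Zeta functions at $s=0$}\label{sec-zeta}

\subsection{The regulator and the vanishing order}
By the computation of \cite{FM12} recalled in \cite[\S3.1]{Mo}, both $H_{W,c}^{2j+1}(\X,\tilde\R)$ and $H_{W,c}^{2j+2}(\X,\tilde\R)$ are equal to $B'_j\otimes\R$. Cup product with $\theta$ is the identity from the first to the second, and is zero in even degrees. This is (3).

By Lemma \ref{lattice}, the transpose of the Beilinson regulator is a map $B_j'\otimes\R\to M_j^\vee\otimes\R$. It is bijective, by (\ref{borel}) for $j\ge1$ and by Dirichlet's theorem for $j=0$. As in \cite[Theorem 3.6]{Mo}, the isomorphism (2) is defined using (\ref{rational}): it is the identity in odd degrees and the inverse of this map in even degrees.

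The trace formula at the primes outside $S$ gives
\begin{equation}\label{factor}
\zeta(\X,s)=\zeta_F(s)\cdot\prod_{j\ge1}L_S(A_j,s-j)\cdot\prod_{p\in S}E_p(s),
\end{equation}
where $L_S$ is the Artin $L$-function without its factors at $S$. In particular $\zeta(\X,s)$ is meromorphic. For $j\ge1$ the omitted factors are finite and non-zero at $-j$, and the functional equation shows that $L_S(A_j,s)$ vanishes to order $\dim B_j=\dim M_j$ there. By Proposition \ref{fibres} we get $\ord_{s=0}\zeta(\X,s)=\sum_{j\ge0}\dim M_j$. By (\ref{rational}) the right side of (4) is $\sum_{j\geq 0}((2j+2)-(2j+1))\dim M_j$. This completes the proof of Theorem \ref{thm1}.

\subsection{The Tamagawa number conjecture}
Let $\mathbf A=(A_j)_{j\ge1}$ be any finite family of rational Artin representations of $G_\Q$, not necessarily coming from a scheme. Put
\[\Delta(\mathbf A)=\bigotimes_{j\ge1}\mydet_\Q M_j(A_j)^\vee\otimes\mydet^{-1}_\Q B_j(A_j).\]
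The maps (\ref{borel}) give an isomorphism $\vartheta_\infty:\R\to\Delta(\mathbf A)\otimes\R$, and we set
\[z_S(\mathbf A)=\vartheta_\infty\Bigl(\prod_{j\ge1}L_S^*(A_j,-j)^{-1}\Bigr).\]
Let $S$ contain $l$ and the ramified primes. By (N2) and Artin--Verdier duality, the only non-zero cohomology groups of $\RG_c(U,A_j\otimes\Q_l(-j))$ are
\begin{equation}\label{Hc}
H^1_c=B_j(A_j)\otimes\Q_l,\qquad H^2_c=M_j(A_j)^\vee\otimes\Q_l.
\end{equation}
The first comes from the real place, and the second is dual to the $l$-adic regulator. A Galois stable lattice $T\subset\bigoplus_jA_j\otimes\Q_l(-j)$ therefore defines a lattice
\[\mathfrak D_{l,S}(\mathbf A)=\mydet_{\Z_l}\RG_c(U,T)\subset\Delta(\mathbf A)\otimes\Q_l.\]
Tate's Euler characteristic formula says that
\begin{equation}\label{tate}
\mydet_{\Z_l}\RG_c(U,N)=\Z_l
\end{equation}
for every finite locally constant $l$-primary sheaf $N$ on $U$, also when $l=2$ (see \cite{Fl}). So $\mathfrak D_{l,S}(\mathbf A)$ does not depend on $T$.

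\begin{defn}
A real number $\delta>0$ is a \emph{defect} of $\mathbf A$ if there is a finite set $S_1$ such that, for every prime $l$ and every finite $S\supset S_1\cup\{l\}$, the element $\delta z_S(\mathbf A)$ lies in $\Delta(\mathbf A)$ and generates $\mathfrak D_{l,S}(\mathbf A)$.
\end{defn}

The ratio of two defects is a positive rational number which is a unit at every prime. So there is at most one defect, and we denote it by $\delta(\mathbf A)$. If two of $\mathbf A$, $\mathbf A'$, $\mathbf A\oplus\mathbf A'$ have a defect, then so does the third, and
\begin{equation}\label{mult}
\delta(\mathbf A\oplus\mathbf A')=\delta(\mathbf A)\,\delta(\mathbf A').
\end{equation}
The Tamagawa number conjecture \cite{Fo} for $\bigoplus_jA_j(-j)$, written with truncated $L$-functions as in \cite[\S4.3.3]{Mo}, says that $\delta(\mathbf A)$ exists and equals $1$.

\subsection{The leading coefficient}
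Define $\delta(\X)>0$ by the condition that $\delta(\X)\lambda(\zeta^*(\X,0)^{-1})$ generates $\mydet_\Z\RG_{W,c}(\X,\Z)$. Statement (5) says that $\delta(\X)=1$.

\begin{thm}\label{defect}
The number $\delta(\X)$ is the defect of the family $\mathbf A=(A_j)_{j\ge1}$ attached to $\X$.
\end{thm}

\begin{proof}
In (\ref{rational}) the terms $j=0$ are the same for $\X$ and for $\Spec(\OO_F)$. Hence
\begin{equation}\label{split}
\mydet_\Q\RG_{W,c}(\X,\Z)_\Q=\mydet_\Q\RG_{W,c}(\Spec\OO_F,\Z)_\Q\otimes\Delta(\mathbf A).
\end{equation}
By Lemma \ref{lattice}, $\lambda$ corresponds up to sign to $\lambda_F\otimes\vartheta_\infty$, where $\lambda_F$ is the trivialization for $\Spec(\OO_F)$. By the class number formula \cite[\S4.5.1]{Mo}, the element $z_F=\lambda_F(\zeta_F^*(0)^{-1})$ generates $\mydet_\Z\RG_{W,c}(\Spec\OO_F,\Z)$. Formula (\ref{factor}) now gives
\begin{equation}\label{real}
\mydet_\Z\RG_{W,c}(\X,\Z)=\Z\cdot\prod_{p\in S}e_p^{-1}\cdot z_F\otimes\delta(\X)z_S(\mathbf A).
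\end{equation}
In particular $\delta(\X)z_S(\mathbf A)\in\Delta(\mathbf A)$.

We compute the same lattice at $l$, using (\ref{ladicc}). The triangle (\ref{triangle}) holds equally with $\RG_c$ in place of $\RGh_c$. So $\RG_c(\X,\Z_l)$ has a finite filtration with graded pieces
\[\RG_c(\OO_F,\Z_l),\qquad\RG_c(U,R^bf_*\Z_l)[-b]\quad(b\ge1),\qquad K_{p,l}\quad(p\in S).\]
After $\otimes\Q$, the first piece lives in degrees $1,2$, the piece $b=2j$ lives in degrees $2j+1,2j+2$, and the others are acyclic. Thus each group $H^a_c(\X,\Q_l)$ is the cohomology of exactly one piece.

We claim that these identifications carry (\ref{rational}) to (\ref{Hc}) for $j\ge1$, and to (\ref{rational}) for $\Spec(\OO_F)$ when $j=0$, up to $l$-adic units. In odd degrees both sides are the boundary map from the real place. In degree $2$ the claim is the adjointness of $\pi^*$ and $\pi_*$ under (\ref{duality}). In degree $2j+2\geq4$, the identification (\ref{rational}) is given by the pairing (\ref{duality}), as noted after (\ref{ladic}). Over $U$, where $\X$ is smooth and $l$ is invertible, one has $\Z/l^k(d)\simeq\mu_{l^k}^{\otimes d}$ by \cite[Theorem 1.2]{Ge04}. There the pairing with $x\in H_{2j+1}(\X)$ is cup product with the $l$-adic regulator of $x$, followed by a trace map, which is unique up to a unit. In the Leray spectral sequence this cup product becomes the Artin--Verdier pairing
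\[H^2_c(U,A_j\otimes\Q_l(-j))\times H^1(U,A_j^\vee\otimes\Q_l(j+1))\to\Q_l.\]
By Lemma \ref{lattice} the regulator of $x$ is that of $\ev_j(x)$. This proves the claim.

We now take determinants of the graded pieces inside (\ref{split}) tensored with $\Q_l$. The first piece gives $\Z_lz_F$. The pieces with $b$ odd give $\Z_l$, by (\ref{tate}). The pieces with $b$ even give $\mathfrak D_{l,S}(\mathbf A)$, since by (\ref{tate}) the torsion of $R^bf_*\Z_l$ does not contribute. The piece $K_{p,l}$ gives $e_p^{-1}\Z_l$ by Proposition \ref{fibres}. Therefore
\[\mydet_\Z\RG_{W,c}(\X,\Z)\otimes\Z_l=\prod_{p\in S}e_p^{-1}\cdot z_F\otimes\mathfrak D_{l,S}(\mathbf A).\]
Comparison with (\ref{real}) shows that $\delta(\X)z_S(\mathbf A)$ generates $\mathfrak D_{l,S}(\mathbf A)$.
\end{proof}

This proves the first assertion of Theorem \ref{thm2}. For a number field $K$ and $j\ge1$, let $\mathbf P_j(K)$ be the family consisting of the permutation representation on $\Hom(K,\Qb)$, placed in degree $j$. The family attached to $\mathbb P^j_{\OO_K}$ is $\mathbf P_1(K)\oplus\dots\oplus\mathbf P_j(K)$. By Theorem \ref{defect} and (\ref{mult}),
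\begin{equation}\label{proj}
\delta(\mathbf P_j(K))=\delta(\mathbb P^j_{\OO_K})\big/\delta(\mathbb P^{j-1}_{\OO_K}).
\end{equation}

\begin{cor}\label{reduction}
Suppose that $N[A_j]=\sum_Kn_{j,K}[\Q^{\Hom(K,\Qb)}]$ as virtual representations for all $j\ge1$, with integers $N>0$ and $n_{j,K}$. Then
\[\delta(\X)^N=\prod_{j,K}\delta(\mathbf P_j(K))^{n_{j,K}}.\]
In particular, if statement \emph{(5)} holds for projective spaces over all number rings, then it holds for every $\X$ as in Theorem \ref{thm1}.
\end{cor}

\begin{proof}
The formula follows from Theorem \ref{defect} and (\ref{mult}). By Artin's induction theorem such relations always exist. As $\delta(\X)>0$, the last assertion follows from (\ref{proj}).
\end{proof}

\subsection{Proven cases}

\begin{lem}\label{known}
One has $\delta(\mathbf P_j(K))=1$ if $K$ is abelian over $\Q$, or if $K$ is totally real and $j$ is odd.
\end{lem}

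\begin{proof}
For $K$ abelian, Conjecture \ref{conj} holds for all $\mathbb P^j_{\OO_K}$ by \cite[\S4.4]{Mo}, and we apply (\ref{proj}).

Let $K$ be totally real and $j$ odd. Then $\Delta(\mathbf P_j(K))=\Q$ and $z_S=\zeta_{K,S}(-j)^{-1}$. The complex $C=\RG_c(\OO_K[1/l],\Z_l(-j))$ has finite cohomology. We have $H^0(C)=0$. The group $H^1(C)$, being finite, is a quotient of $H^0_c(\OO_K[1/l],\Q_l/\Z_l(-j))=0$. For $a\ge2$, the group $H^a(C)$ is dual to $H^{3-a}(\OO_K[1/l],\Q_l/\Z_l(j+1))$. By \cite[Theorem 2.1]{Ch}, for every prime $l$ the two numbers
\[\zeta_K(-j)\qquad\text{and}\qquad\frac{|H^1(\OO_K[1/l],\Q_l/\Z_l(j+1))|}{|H^0(\OO_K[1/l],\Q_l/\Z_l(j+1))|}\]
have the same $l$-adic valuation. Hence $\mydet_{\Z_l}C=\zeta_K(-j)^{-1}\Z_l$. The Euler factors above $l$ are $l$-adic units. Removing a prime $\mathfrak p\nmid l$ multiplies both the determinant and the inverse zeta value by $(1-N\mathfrak p^{\,j})^{-1}$. So $z_S$ generates $\mathfrak D_{l,S}$.
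\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm2}]
Apply Artin's induction theorem to each irreducible constituent of $A_j$, as a representation of the Galois group of its splitting field. The fields $K$ which occur are subfields of that splitting field, so they satisfy the hypothesis of Lemma \ref{known}. Corollary \ref{reduction} gives $\delta(\X)^N=1$, hence $\delta(\X)=1$.
\end{proof}

\subsection{Examples}

\subsubsection{Homogeneous and toric varieties}
Conjecture \ref{conj} holds for every regular proper flat model of a smooth proper variety which becomes cellular over an abelian extension of $\Q$. It also holds for models of all quadrics and Severi--Brauer varieties over $\Q$, since $G_\Q$ acts on their cycle classes through a group of order at most two.

\subsubsection{Surfaces}
Let $X$ be a smooth projective geometrically connected surface over $\Q$ with $p_g=q=0$. It has regular proper models \cite{CP}, and they have algebraic cohomology by the Lefschetz theorem on $(1,1)$-classes. Here $A_2=\Q$ and $A_1=NS(X_{\Qb})\otimes\Q$. So Conjecture \ref{conj} holds for all these models if the N\'eron--Severi group is split by an abelian field or by a totally real field. This includes every cubic surface over $\Q$ whose $27$ lines are real, whatever their Galois group.

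\section{Appendix}

We prove Theorem \ref{thm3}. Each component of $X_\C$ is a point, a projective line or a surface with $p_g=q=0$. So $\X$ has algebraic cohomology. For such a surface, it is shown in \cite{OA} that $CH_0$ is $\Z$ and that the rational Chow motive is a sum of Lefschetz motives. Thus the diagonal of $X_\C$ is a $\Q$-linear combination of external products of cycles. By specialization the same is true over $\Qb$, and the motive of $X$ is
\begin{equation}\label{motive}
M(X)\simeq\bigoplus_jA_j^\vee(j)[2j].
\end{equation}

\begin{lem}\label{specialfibre}
For every prime $p$ and every $i>0$ one has $CH_0(\X_p,i)\otimes\Q=0$.
\end{lem}

\begin{proof}
We work in Voevodsky's category of geometric motives over $\Fp$ with rational coefficients. Motives with compact support exist there, they satisfy localization, and $CH_0(Y,i)_\Q=\Hom(\Q[i],M^c(Y))$; see \cite{Ke}. Let $\mathcal T$ be the thick subcategory generated by the $M(C)(k)$, where $C$ is smooth projective of dimension $\le1$ and $k\ge0$. It contains $M^c(Y)$ whenever $\dim Y\le1$. We first show that $M^c(\X_p)\in\mathcal T$, and for this we may assume $d=3$.

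Let $\Omega$ be an algebraically closed field of characteristic $p$. By flatness, every $\Omega$-point of $\X_p$ is the reduction of a point of $X$ over a finite extension of $W(\Omega)[1/p]$. By (\ref{motive}), over an algebraic closure of $W(\Omega)[1/p]$ the group $CH_0(X)_\Q$ is spanned by finitely many fixed $\Qb$-points. The specialization map \cite[\S20.3]{Fu} then shows that $CH_0(\X_p\otimes\Omega)_\Q$ is supported on finitely many closed points of $\X_p$.

Let $Y^\circ$ be a smooth dense open subscheme of $(\X_p)_{red}$ avoiding these points, and let $Y$ be a smooth projective surface containing it as a dense open subscheme. Then $CH_0(Y^\circ\otimes\Omega)_\Q=0$, so $CH_0(Y_\Omega)_\Q$ is supported on a curve. Take $\Omega$ of transcendence degree at least two. By the decomposition of the diagonal \cite{BS}, the identity of $M(Y)$ factors through $M(C)\oplus M(C')(1)[2]$ for some smooth projective curves $C$ and $C'$. Hence $M(Y)\in\mathcal T$. By localization $M^c(Y^\circ)$ and $M^c(\X_p)$ lie in $\mathcal T$.

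Fix $l\ne p$. For a motive $N$, the $l$-adic realization maps $\Hom(\Q[i],N)\otimes\Q_l$ to the generalized eigenspace of $\phi$ for the eigenvalue $1$ in the $i$-th homology of $N$ over $\Fb$. This is a transformation of homological functors. For $N=M(C)(k)$ both sides vanish unless $i=k=0$, by the theorems of Quillen and Harder \cite[VI.6]{We} on one side and by weights on the other. For $i=k=0$ the map is the degree isomorphism. So it is bijective for all $N\in\mathcal T$. For $N=M^c(\X_p)$ and $i>0$ its target is zero by Lemma \ref{eigen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We show that the spaces $V_i\subset H_i(\X)_\Q=CH_0(\X,i)_\Q$ of Theorem \ref{structure} vanish. For $i=0$ this follows from the finiteness of $CH_0(\X)$ \cite{KS}. For $i>0$, the localization sequence \cite{Le} and Lemma \ref{specialfibre} show that $CH_0(\X,i)_\Q$ injects into $H^{2d-i}(X,\Q(d))$. By (\ref{motive}) and Borel's theorem this group is zero for even $i$. For $i=2j+1$, the formula defining $\ev_j$ identifies it with $\Hom_G(A_j,H^1(L,\Q(j+1)))$. As $\ev_j$ kills $V_i$, we get $V_i=0$.

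This is $\mathbf L(\X_{et},d)$. We have also identified the rational motivic cohomology of $\X$ in weight $d$ with the spaces $M_j$. So $\mathbf B(\X,d)$ follows from Lemma \ref{lattice}, from (\ref{borel}) and from Dirichlet's unit theorem.
\end{proof}

\end{document}
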